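\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\ii}{\textup{i}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Cantor Julia sets close to positive area]{Cantor Julia sets arbitrarily close to positive area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $d\geq 4$ and every gauge function $h$ with $h(r)/r^2\to\infty$, some polynomial of degree $d$ has a Cantor Julia set of infinite $h$-measure. The degree is sharp: one such gauge annihilates the Cantor Julia sets of all cubic polynomials. Nevertheless, a cubic Cantor Julia set can have infinite measure for all the gauges $r^2\log\cdots\log(1/r)$. The proofs use the examples of Buff-Ch\'eritat, the Branner-Hubbard puzzle and towers of parabolic implosions.
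\end{abstract}

\maketitle

\section{Introduction}

The Julia set of a polynomial is a Cantor set exactly when no periodic component of the filled-in Julia set contains a critical point. This is due to Branner and Hubbard in degree three \cite{BH92}, and to Qiu-Yin \cite{QY09} and Kozlovski-van Strien \cite{KS09} in general. We ask how large these Cantor sets can be.

In degree two they are hyperbolic and have dimension less than two. In degree three McMullen proved that they have zero area \cite[Theorem 5.9]{BH92}, while Yang \cite{Yan18}, building on Shishikura's work \cite{Shi98}, found examples of Hausdorff dimension two in every degree $d\geq3$. Yin and Zhai conjectured that the area is always zero \cite{YZ10}, and Yang asked whether it can be positive. Positive area does occur for connected quadratic Julia sets \cite{BC12,AL22} and for non-autonomous Cantor Julia sets \cite{Pat26}.

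There is a wide range between dimension two and positive area. Call a gauge function $h$ \textit{large} if $h(r)/r^2\to\infty$ as $r\to0$, and let $\MH^h$ be the associated Hausdorff measure. A compact set has zero area if and only if it is $\MH^h$-null for some large gauge. Dimension two only says that this gauge cannot be a power of $r$. We write $\log_k$ and $\exp_k$ for the $k$-th iterates of $\log$ and $\exp$.

\begin{mainthm}
\begin{enumerate}
\item[(a)] Let $d\geq4$. For every large gauge $h$ there is a polynomial of degree $d$ whose Julia set $J$ is a Cantor set with $\MH^h(J)=\infty$.
\item[(b)] There is a large gauge $h_0$ such that $\MH^{h_0}(J)=0$ for every Cantor Julia set $J$ of a polynomial of degree at most three.
\item[(c)] There is a cubic polynomial whose Julia set is a Cantor set of infinite Hausdorff measure for each gauge $r^2\log_k(1/r)$, $k\geq1$.
\end{enumerate}
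\end{mainthm}

Thus Cantor Julia sets of degree $d$ come arbitrarily close to positive area if and only if $d\geq4$. Part (b) is a uniform version of McMullen's theorem, and part (a) shows that no such uniform statement holds in any higher degree. Part (c) strengthens Yang's theorem and shows how close to $r^2$ the gauge $h_0$ must be. We do not prove that the sets in (a) can have positive area. The gauge $h_0$ comes from a compactness argument and is not explicit.

The threshold has a simple explanation. Suppose that a measure is carried by the preimages of a small Julia set of positive area. When the critical point leaves this set, the mass has to move to the preimages of another small Julia set, and its density increases. If the second set belongs to a different critical point, the increase is known in advance, and we can arrange that it is felt only at very small scales. Two bounded critical points can take turns in this way forever. With a single one, the next small Julia set becomes tiny unless the critical point stays at a definite distance from the old one. In that case we show that the old Julia sets are \textit{uniformly} small (Proposition \ref{prop:limit}).

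The successive perturbations follow the pattern of \cite{Shi98} and \cite{Yan18}. Towers of parabolic implosions were introduced by Epstein \cite{Eps93}. In the cubic case we also use McMullen's area-modulus inequality and Lyubich's asymmetric modulus \cite{Lyu97}.

\vskip0.2cm
\textit{Organization of the article}. In \S\ref{sec-limit} we study Hausdorff limits of quadratic Julia sets. Part (b) is proved in \S\ref{sec-cubic}. After two lemmas on the transport of mass in \S\ref{sec-mass}, we prove (a) in \S\ref{sec-four} and (c) in \S\ref{sec-log}. Throughout, $|A|$ is the area of $A$, $N_r(A)$ is its $r$-neighborhood, $P_c(z)=z^2+c$, and $M$ is the Mandelbrot set.

\section{Limits of quadratic Julia sets}\label{sec-limit}

\begin{prop}\label{prop:limit}
Suppose that $c_n\notin M$, $c_n\to c$ and $J(P_{c_n})\to X$ in the Hausdorff metric. After passing to a subsequence, the following hold.
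\begin{enumerate}
\item If $0\notin X$, then $|X|=0$.
\item Near each $x\notin X$, some iterates $P_{c_n}^{k_n}$ converge to a non-constant map $F$ such that $F(x)$ lies in the basin of infinity of $P_c$. If $x$ is not in this basin, then $F(x)$ can be taken arbitrarily close to $J(P_c)$.
\item If $x_n\to x\notin X$ and $P_{c_n}^{l_n}(x_n)=0$, then no subsequence of $P_{c_n}^{l_n}$ converges to a constant near $x$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:deep}
For every $k\geq1$ there is a sequence as above with $0\notin X$ and $|N_r(X)|\geq1/\log_k(1/r)$ for all small $r$.
\end{prop}

\subsection{Parabolic towers}
Let $\mathcal F$ be the class of maps $g:U\to\EC$ of finite type, in the sense of \cite{Eps93}, which fix $0$ and $\infty$ and are branched coverings over $\C^*$ with a single branch value $v$ and local degrees at most two. A point \textit{escapes} if its orbit leaves $U$. We also allow $g=P_c$; then $v=c$, and escaping means tending to $\infty$. We use three known facts. The first two are from \cite{Eps93}. The third is the theory of parabolic implosion \cite{Dou94,Shi98,Shi00}.

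\smallskip
(F1) The Julia set $J(g)$ is the closure of the repelling cycles. It contains $\partial U$, and it is nowhere dense unless it is $\EC$. The iterates of an open set meeting $J(g)$ cover every escaping point of the Fatou set. Each Fatou component escapes, or lands on an attracting basin, a parabolic basin or a rotation domain. Each cycle of attracting petals attracts $v$. Cremer cycles and boundaries of rotation domains lie in the $\omega$-limit set of $v$.

\smallskip
(F2) Suppose that $g$ has a parabolic cycle. Then there is only one cycle of petals, and the components of its basin $B$ are simply connected. Identify the attracting and repelling cylinders with $\C^*$. Let $\Phi:B\to\C^*$ be the projection to the first, and let $\pi:\Omega\to\C^*$ be the projection of a repelling petal to the second. On each component of $B$, the map $\Phi$ is a branched covering, whose critical points are the iterated preimages of $v$. The \textit{horn map} $g'=\Phi\circ\pi^{-1}$, defined on $\pi(\Omega\cap B)$, extends over $0$ and $\infty$ to a map in $\mathcal F$ with branch value $\Phi(v)$. We are free to multiply $\Phi$ by a constant, called the \textit{phase}.

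\smallskip
(F3) Let holomorphic maps $g_n$ converge to $g$ on compact subsets of $U$, and suppose that the cycles of $g_n$ born from the parabolic cycle are repelling. Along a subsequence there are a phase and perturbed coordinates $\pi_n\to\pi$ with the following properties.
\begin{itemize}
\item Near each point of $B$ we have $\pi_n\circ g_n^{k_n}\to\Phi$ for suitable $k_n$. The passage from an attracting petal to $\Omega$ is univalent.
\item The return maps $g_n'$ induced by $g_n$ on the cylinder converge to $g'$ on compact subsets of its domain, including near $0$ and $\infty$.
\item Each cycle of $g_n'$ comes from a cycle of $g_n$, and is repelling if the latter is.
\end{itemize}
Suppose instead that the parabolic point is fixed with multiplier $1$, and that $g_n$ has a nearby fixed point of multiplier $e^{2\pi\ii\alpha_n}$, where $1/\alpha_n-m_n\to s$ for some integers $m_n\to+\infty$. Then the same conclusions hold, and every phase occurs for some $s\in\C/\Z$.

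\smallskip
Now let $(c_n)$ be as in Proposition \ref{prop:limit}, so that all finite cycles of $P_{c_n}$ are repelling. Put $g_0=P_c$. As long as $g_j$ has a parabolic cycle, apply (F3) and put $g_{j+1}=g_j'$. A diagonal subsequence gives a finite or infinite \textit{tower} $g_j:U_j\to\EC$, with data $v_j$, $B_j$, $\Phi_j$, $\pi_j$, $\Omega_j$. At the last level, if there is one, we put $B_j=\emptyset$. Apart from $\infty$ for $g_0$, no $g_j$ has an attracting cycle, since such a cycle would persist.

Put $X_0=X$. For $j\geq1$, project $J(P_{c_n})$ to level $j$ by the perturbed coordinates, add $0$ and $\infty$, and let $X_j$ be the Hausdorff limit. By Hurwitz's theorem $X_j$ is completely invariant under $g_j$, and
\begin{equation}\label{equ:X}
X_j\cap B_j=\Phi_j^{-1}(X_{j+1}),\qquad X_j\cap\Omega_j=\pi_j^{-1}(X_{j+1}),\qquad J(g_j)\subset X_j.
\end{equation}
The last inclusion holds because repelling cycles persist. Define $\Theta_0=\textup{id}$, and $\Theta_{j+1}=\Phi_j\circ\Theta_j$ on $\Theta_j^{-1}(B_j)$. The next lemma is a simple case of Epstein's theorem that towers have no wandering domains.

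\begin{lema}\label{lema:finite}
For every $x\notin X$ there is $j$ such that $\Theta_j(x)\notin B_j$.
\end{lema}

\begin{proof}
Suppose not, and let $N_j$ be the component of $\Theta_j^{-1}(B_j)$ containing $x$. These domains decrease. Since $\partial B_j\subset X_j$, they all contain a fixed disk about $x$ which avoids $X$.

The point $v_j$ is not critical for $\Phi_j$. By induction, $\Theta_{j+1}:N_j\to\C^*$ is therefore a branched covering with the single branch value $v_{j+1}$ and local degrees at most two. Give $\C^*$ the hyperbolic orbifold metric with a cone point of order two at $v_{j+1}$. By Schwarz's lemma, its pullback dominates the hyperbolic metric of $N_j$.

Every point of this orbifold lies on a loop around $0$ whose length is at most an absolute constant $R$. Lift such a loop starting at $x$. The lift leaves $N_{j+1}$, because $\Theta_{j+1}(N_{j+1})$ is a simply connected subset of $\C^*$. So $N_j\setminus N_{j+1}$ comes within distance $R$ of $x$ in $N_j$. Hence the hyperbolic density of $N_{j+1}$ at $x$ exceeds that of $N_j$ by a definite factor. These densities are bounded, which is a contradiction.
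\end{proof}

\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
(1) We have $v_j\notin X_j$ at each level. By Lemma \ref{lema:finite} with $x=c$, the tower is finite. At the last level $v_j$ is in the Fatou set, so it escapes by (F1). At the other levels it converges to the parabolic cycle. Thus no $g_j$ has a rotation domain or a Cremer cycle, and the closure of the postsingular set meets $J(g_j)$ only in finitely many repelling or parabolic periodic points.

Let $z\notin B_j$ be a non-escaping point which does not land on this finite set. Then $z\in J(g_j)$, and its orbit accumulates at a point outside the closure of the postsingular set. Pull back a disk about that point univalently along the orbit. The pullbacks shrink to $z$, and by Koebe's theorem $z$ is not a density point of the nowhere dense set $J(g_j)$. So the non-escaping points outside $B_j$ form a null set.

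Put $Y_j=X_j\setminus B_j$. The set $Y_0$ contains no escaping point, so it is null. If $Y_{j-1}$ is null, then so is $X_j\setminus U_j\subset\pi_{j-1}(Y_{j-1}\cap\Omega_{j-1})$. The escaping points of $X_j$ are preimages of this set, so $Y_j$ is null. At the last level $X_j=Y_j$. Going back down with \eqref{equ:X}, we get $|X|=0$.

(2) Take $j$ from Lemma \ref{lema:finite}. Then $\Theta_j(x)$ is in the Fatou set of $g_j$. Suppose that it lands in a rotation domain. Lifting by the maps $\pi_i^{-1}$, we find a disk outside $X$ whose center returns near itself under arbitrarily long iterates of $P_{c_n}$. This contradicts Harnack's inequality, since the Green function doubles at each step. So $\Theta_j(x)$ escapes.

If $j\geq1$, lift the iterate of $\Theta_j(x)$ which lies outside $U_j$ to $\Omega_{j-1}$. The lift is in neither $B_{j-1}$ nor $X_{j-1}$, so it escapes under $g_{j-1}$. Continuing, we reach the basin of infinity of $P_c$. The last lift may be taken as deep in $\Omega_0$ as we wish. The resulting map $F$ is a finite composition of maps $g_i$ and univalent maps. By (F3), it is a limit of iterates $P_{c_n}^{k_n}$ which factor in the same way.

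(3) Take $F$ and $k_n$ from (2). If $l_n\geq k_n$, then $l_n-k_n$ is bounded because $F(x)$ escapes, and the claim follows.

If $l_n<k_n$, then $x_n$ is a critical point of $P_{c_n}^{k_n}$. So one of the factors $g_i$ of $F$ is critical at the corresponding image of $x$. This gives $v_i\notin X_i$, and hence $0\notin X$ by \eqref{equ:X}. Apply (2) at $0$, with times $k_n'$. Comparing Green functions shows that $k_n-l_n-k_n'$ is bounded. If $P_{c_n}^{l_n}$ tended to a constant near $x$, then $F$ would be constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deep}]
Let $g_0=P_{1/4}$ and $m=k+3$. For $1\leq j\leq m$, choose the phase so that $g_j=g_{j-1}'$ has multiplier $1$ at $0$. We claim that for each $j\leq m+1$ and \textit{every} choice of the $j$-th phase, the first $j$ levels arise from a sequence of quadratic polynomials. For $j=1$ this is the last part of (F3). Assume it for $j$. Apply it to the maps $e^{2\pi\ii/(l+s)}g_j$, $l\geq1$, and approximate each of them so well that the multiplier at $0$ is correct up to $o(l^{-2})$. By (F3), the diagonal sequence realizes any prescribed phase at level $j+1$.

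Let $O_0$ be the basin of infinity of $g_0$. Let $O_{j+1}$ be the projection of the set of points of $\Omega_j$ whose $g_j$-orbit meets $O_j$. By (F1) these open sets are non-empty. Choose the last phase so that $v_{m+1}\in O_{m+1}$. Then a fixed neighborhood of the critical value escapes under $P_{c_n}$ for large $n$. So $c_n\notin M$ and $0\notin X$.

For $j\leq m$ let $w$ be the coordinate centered at the parabolic point of $g_j$. We find increasing functions $T_j$ such that, for small $\varepsilon$, a fixed fraction of the annulus $\{\varepsilon<|w|<2\varepsilon\}$ lies within distance $T_j(\varepsilon)$ of $X_j$ in the metric $|dw/w|$. A backward orbit in $J(g_m)\cap\Omega_m$ meets all these annuli, so $T_m$ can be taken constant.

The repelling Fatou coordinate $\zeta$ of $g_{j-1}$ is asymptotic to a multiple of $1/w$, and $\pi_{j-1}=e^{2\pi\ii\zeta}$. The annulus of radius $\varepsilon$ at level $j-1$ thus contains, with bounded distortion, a $\zeta$-square whose side and height above the real axis are of order $1/\varepsilon$. By \eqref{equ:X} we may take
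\begin{equation*}
T_{j-1}(\varepsilon)=C\varepsilon\,T_j(e^{-1/(C\varepsilon)}).
\end{equation*}
Hence $T_0(\varepsilon)\leq1/\exp_{m-2}(1/\varepsilon)$ for small $\varepsilon$, and
\begin{equation*}
|N_r(X)|\geq C^{-1}\big(\log_{m-2}(1/r)\big)^{-2}\geq1/\log_k(1/r).\qedhere
\end{equation*}
\end{proof}

\section{A common gauge for cubic polynomials}\label{sec-cubic}

A Cantor Julia set of a polynomial without recurrent critical points in it has dimension less than two \cite{Urb94}. So consider a monic centered cubic $f$ with Cantor Julia set $J$ and a recurrent critical point $c$. Let $G$ be its Green function and $t$ the value of $G$ at the other critical point. The maps with $1/N\leq t\leq N$ form a relatively compact family $\MK_N$. We fix $N$ and let all constants depend on it.

\subsection{Pieces and collars}
Let $V_0=\{G<2t\}$. The set $f^{-1}(V_0)$ has two components, of degrees two and one. A \textit{piece} is a component $P$ of some $f^{-n}(V_0)$, and its \textit{degree} is that of $f^n|_P$. Its \textit{collar} is the component of $f^{-n}\{t<G<3t\}$ containing $\partial P$. This is an annulus of modulus $a(P)=a_0/\deg P$, where $a_0=t/\pi$.

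Collars are disjoint from $J$ and from each other. A map between pieces extends over their collars with the same degree. By Koebe's theorem, a piece of bounded degree therefore has bounded shape, and its collar has area comparable to $(\diam P)^2$.

Let $V\ni c$ be a piece. The components of the set of points whose orbit meets $V$ are the \textit{landing domains} of $V$. They are mapped conformally onto $V$. The components of the domain of the first return map to $V$ are the \textit{return domains}. The central one, $R(V)\ni c$, is mapped onto $V$ with degree two, and the others conformally. The first landing map from a landing domain of $R(V)$ extends to a conformal map from a piece onto $V$.

For pieces $P_1,P_2\subset V$, let $\ell_V(P_1,P_2)$ be the sum of $a(P)$ over all pieces $P\subset V$ which strictly contain $P_1$ or $P_2$. Write $\ell_V(P)=\ell_V(P,P)$ and $\ell=\ell_{V_0}$. Filling in an annulus of modulus $a$ multiplies the enclosed area by at least $e^{4\pi a}$. Iterating this gives McMullen's inequality: $\sum|L|\,e^{4\pi\ell(L)}\leq C$ for every disjoint family of pieces.

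If $L$ is a landing domain of $V$, then $\ell(L)\geq\ell(V)$. Indeed, the pieces strictly containing $V$ have distinct landing domains strictly containing $L$. Writing $\mathcal L(V)$ for the union of the landing domains of $V$, we get
\begin{equation}\label{equ:mcm}
|\mathcal L(V)|\leq Ce^{-4\pi\ell(V)}.
\end{equation}

Define critical pieces $Q_k$ as follows. Put $Q_0=V_0$. Given $Q_k$, let $R_k=R(Q_k)$ and let $g:R_k\to Q_k$ be the return map. Since $J$ is a Cantor set, there is a first $i\geq1$ with $g^i(c)\notin R_k$. By recurrence, $g^i(c)$ lies in a non-central return domain. Let $Q_{k+1}\subsetneq R_k$ be the pullback of this domain by $g^i$ which contains $c$. Then $Q_{k+1}$ is mapped onto $Q_k$ with degree two, and no intermediate image contains $c$. In particular $\deg Q_k=2^k$.

\begin{lema}\label{lema:growth}
We have $\ell(Q_{2k})\geq ka_0/2$ for all $k$.
\end{lema}

\begin{proof}
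We adapt the asymmetric modulus of \cite{Lyu97}. For a critical piece $V$ with $R=R(V)$, put
\begin{equation*}
\sigma(V)=\inf_U\big(\ell_V(R)+\ell_V(R,U)\big),
\end{equation*}
where $U$ runs over the non-central return domains. We first show that $\sigma(R)\geq\sigma(V)$.

The return map $g:R\to V$ sends $R(R)$ and any non-central return domain $U'$ of $R$ onto distinct landing domains $L\ni g(c)$ and $L'$ of $R$. Under pullback by $g$, the modulus of a collar is halved if the piece contains $g(c)$, and is preserved otherwise. Hence
\begin{equation*}
\ell_R(R(R))=\tfrac12\ell_V(L),\qquad \ell_R(R(R))+\ell_R(R(R),U')=\ell_V(L,L').
\end{equation*}
As long as $L$ and $L'$ lie in the same non-central return domain of $V$, we map them forward. This does not increase $\ell_V(L,L')$. A landing domain of $R$ inside a non-central domain $U$ has $\ell_U\geq\ell_V(R)$. So if one of $L$, $L'$ ends up equal to $R$ and the other inside $U$, then $\ell_V(L,L')\geq\ell_V(R,U)+\ell_V(R)$. If they end up in distinct non-central domains, one of which is $U$, then $\ell_V(L,L')\geq\ell_V(U)+2\ell_V(R)$. Both bounds are at least $\sigma(V)$.

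Thus $\sigma\geq\sigma(V_0)\geq2a_0$ along the principal nest $V^0=V_0$, $V^{n+1}=R(V^n)$. If $g(c)$ lies in a non-central domain $U$ of $V=V^n$, then
\begin{equation}\label{equ:fresh}
\ell_{V^{n+1}}(V^{n+2})\geq\tfrac12\big(\ell_V(U)+\ell_V(R)\big)\geq\tfrac14\sigma(V)\geq\tfrac12a_0.
\end{equation}

Suppose now that $Q_k\subset V^n$. Let $g$ be the central return map of $V^n$, and let $m\geq n$ satisfy $g(c)\in V^m\setminus V^{m+1}$. If $Q_{k+1}$ strictly contained $V^{m+1}$, then $g(Q_{k+1})$ would contain $c$. It would then equal $Q_k$, giving $Q_{k+1}=R_k$, which is false. So $Q_{k+1}\subset V^{m+1}$ and $Q_{k+2}\subset V^{m+2}$. By \eqref{equ:fresh}, $\ell(V^{m+2})\geq\ell(V^n)+a_0/2$, and the lemma follows by induction.
\end{proof}

\subsection{Two compactness lemmas}
Consider a sequence $f_n\in\MK_N$ along which $\diam R_j$ is bounded below, for a fixed $j$. The maps $g_n:R_j\to Q_j$ subconverge to a quadratic-like map. By the straightening theorem \cite{DH85}, they are conjugate by uniformly quasiconformal maps to polynomials $P_{c_n}$, with $c_n\notin M$ bounded. So Proposition \ref{prop:limit} applies to them. Put
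\begin{equation*}
\kappa(f,k)=\lceil k+1/\diam R_k\rceil.
\end{equation*}

\begin{lema}\label{lema:small}
We have $|\mathcal L(R_k)|\to0$ as $\kappa(f,k)\to\infty$, uniformly for $f\in\MK_N$.
\end{lema}

\begin{proof}
By \eqref{equ:mcm} and Lemma \ref{lema:growth}, it suffices to treat a sequence $f_n$ with $k$ fixed and $\diam R_k\to0$. Passing to a subsequence, take $1\leq j\leq k$ such that $\diam R_j\to0$ while $\diam R_{j-1}$ is bounded below.

Each landing domain of $R_j$ lies in its own conformal pullback of $Q_j$, and the collars of these pullbacks are disjoint. Hence
\begin{equation*}
|\mathcal L(R_k)|\leq|\mathcal L(R_j)|\leq C_j(\diam R_j/\diam Q_j)^2.
\end{equation*}
Suppose that the ratio on the right is bounded below along a subsequence. Then $\diam Q_j\to0$. Moreover, the map $Q_j\to Q_{j-1}$ sends $R_j$ onto a landing domain $L$ of $Q_j$ whose diameter is bounded below.

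Follow $L$ under the first return map to $Q_{j-1}$ until it lands on $Q_j$. Let $L'$ be its image just after the last non-central step, or $L'=L$ if there is none. The pullback of $Q_{j-1}$ along the orbit from $L$ to $L'$ is conformal, since a critical piece in this chain would lie in $Q_j$. By Schwarz's lemma, $\diam L'$ is bounded below.

Now $g_n^{l_n}(L')=Q_j$ for some $l_n$, where $g_n:R_{j-1}\to Q_{j-1}$ is the central branch. The piece $L'$ avoids $J(g_n)$, and it contains a disk of definite size centered at a preimage of $c$. On this disk $g_n^{l_n}$ tends to a constant. This contradicts Proposition \ref{prop:limit}(3).
\end{proof}

\begin{lema}\label{lema:tight}
For all $\kappa$ and $\varepsilon>0$ there is $\rho>0$ such that $|N_\rho(J)|\leq|\mathcal L(R_k)|+\varepsilon$ whenever $f\in\MK_N$ and $\kappa(f,k)\leq\kappa$.
\end{lema}

\begin{proof}
Take a sequence $f_n$ with $k$ fixed, $\diam R_k$ bounded below and $J(f_n)\to X$. It suffices to show that $|X|\leq\liminf|\mathcal L(R_k)|$ along a subsequence.

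The number of pieces of degree at most $i$ and diameter at least $1/i$ is bounded in terms of $i$, because their collars are disjoint. So we may assume that all these pieces converge, together with the maps between them. We call the limits \textit{limit pieces}. The limit maps preserve $X$ in both directions, and the limit collars avoid $X$. By Fatou's lemma, it is enough to prove that almost every point of $X$ lies in the limit of a landing domain of $R_k$.

We use the following observation. For fixed $j$, a point which lies in infinitely many limits of conformal pullbacks of $Q_j$ is not a density point of $X$. Indeed, these pieces shrink to the point, and their collars have comparable size.

We prove by induction on $j\leq k$ that almost every point of $X$ lies in the limit of a landing domain of $Q_j$. This is clear for $j=0$. Assume it for $j$. Pulling back by $Q_j\to Q_{j-1}$, we see that almost every point of $X$ in the limit of $Q_j$ lies in the limit of a return domain. (For $j=0$ this is immediate.) By the observation, almost no point stays in non-central domains forever. So almost every point of $X$ lies in the limit of a landing domain of $R_j$. For $j=k$ this finishes the proof.

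Let $j<k$, and let $g_n:R_j\to Q_j$ be the central branches. The piece $Q_{j+1}$ contains a definite disk about $c$ and avoids $J(g_n)$. By Proposition \ref{prop:limit}(1), $Y=\lim J(g_n)$ has zero area. By Proposition \ref{prop:limit}(2), each point of $X\setminus Y$ in the limit of $R_j$ is carried out of $R_j$ by a non-constant limit of iterates of $g_n$. Countably many such maps suffice. So almost every such point is carried into the limit of a non-central return domain.

Pull this domain back along the orbit. If the chain meets $c$, the critical piece in it is $Q_{j+1}$. Otherwise the pullback is conformal. Thus almost every point of $X$ in the limit of $Q_j$ lies either in the limit of a landing domain of $Q_{j+1}$, or in the limit of a smaller conformal pullback of $Q_j$. By the observation, the second alternative recurs forever only on a null set. This completes the induction.
\end{proof}

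\begin{proof}[Proof of the Main Theorem (b)]
The two lemmas give numbers $0<\rho_N(\kappa)\leq1/\kappa$ and $\varepsilon_N(\kappa)>0$, with $\varepsilon_N(\kappa)\to0$ as $\kappa\to\infty$, such that
\begin{equation*}
|N_{\rho_N(\kappa)}(J)|\leq\varepsilon_N(\kappa)\quad\text{whenever }f\in\MK_N\text{ and }\kappa=\kappa(f,k)\text{ for some }k.
\end{equation*}
The function $\varphi_N(r)=\inf\{\varepsilon_N(\kappa)^{-1/2}:\rho_N(\kappa)\leq r\}$ tends to infinity as $r\to0$. Choose $\varphi(r)\to\infty$ so slowly that $h_0(r)=r^2\varphi(r)$ is increasing, $\varphi(r)\leq\log(1/r)$, and $\varphi\leq\varphi_N$ near $0$ for each $N$.

Sets of dimension less than two are $\MH^{h_0}$-null. If $f\in\MK_N$, then $\kappa=\kappa(f,k)\to\infty$ with $k$. Covering $J$ by squares of diameter $\rho_N(\kappa)$ gives an $h_0$-sum at most $C\varepsilon_N(\kappa)^{1/2}$. Hence $\MH^{h_0}(J)=0$.
\end{proof}

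\section{Transport of mass}\label{sec-mass}

\begin{lema}\label{lema:mass}
Let $h(r)\geq r^2\varphi(r)$, where $\varphi$ is non-increasing. Let $\mu_j$ be compactly supported probability measures with densities at most $D_j$ with respect to area. Suppose that $\mu_{j+1}$ is obtained from $\mu_j$ by moving mass a distance at most $d_j$, where $d_{j+1}\leq d_j/2$. If $D_{j+1}/\varphi(d_j)\to0$, then the support of $\mu=\lim\mu_j$ has infinite $\MH^h$-measure.
\end{lema}

\begin{proof}
Let $d_{j+1}\leq r<d_j$. The measure $\mu$ is obtained from $\mu_{j+1}$ by moving mass at most $2r$. So a disk of radius $r$ has $\mu$-measure at most $9\pi D_{j+1}r^2=o(h(r))$. Now apply the mass distribution principle.
\end{proof}

For a quadratic-like map $g$ we write $K(g)$ for its filled-in Julia set.

\begin{lema}\label{lema:transfer}
Consider a compact family of pairs $(g,T)$, where $g:U\to V$ is quadratic-like and $T\subset V\setminus K(g)$ is a closed round disk. There is $C$ with the following property. If $K(g)$ is disconnected, and $A\subset T$ and $S\subset U\cap N_r(K(g))$ are measurable, then
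\begin{equation*}
\Big|N_{Cr}(S)\cap\bigcup_{i\geq0}g^{-i}(A)\Big|\geq C^{-1}\frac{|A|}{|T|}\,|S|.
\end{equation*}
\end{lema}

\begin{proof}
The set $V\setminus K(g)$ is connected. By compactness, every point of the closure of $U\setminus g^{-1}(U)$ lies, together with $T$, in a Jordan disk $D\Subset D'\Subset V\setminus K(g)$ from a fixed finite list. There is also a fixed $m$ such that all points of $D'$ leave $U$ within $m$ steps. The critical orbit visits $D'$ at most $m+1$ times, so every pullback of $D'$ has degree at most $2^{m+1}$.

Since $K(g)$ is hyperbolic, it has zero area. Thus almost every $x\in S$ lies in a pullback $W$ of such a disk $D$. The corresponding pullback of $D'$ avoids $K(g)$. By the distortion theorem for maps of bounded degree, $\diam W\leq Cr$, and the preimage of $A$ in $W$ has area at least $C^{-1}(|A|/|T|)(\diam W)^2$. Apply Vitali's covering lemma to the disks of radius $\diam W$ centered at the points $x$.
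\end{proof}

\section{Polynomials of degree at least four}\label{sec-four}

By Buff and Ch\'eritat \cite[Theorem 1]{BC12}, there is $\lambda=e^{2\pi\ii\theta}$ such that $\lambda z+z^2$ has a Cremer fixed point and a Julia set of positive area.

A \textit{$\lambda$-renormalization} at a critical point is a quadratic-like restriction $g$ of an iterate around that point which has a fixed point of multiplier $\lambda$. Neutral multipliers are invariant under orientation-preserving topological conjugacy \cite{Nai83}. So $g$ is hybrid equivalent to $\lambda z+z^2$. Hence $K(g)=J(g)$ is connected and has positive area, and this area is bounded below on compact families of such maps.

Fix $d\geq4$. Let $q(z)=1$ if $d=4$, and $q(z)=z^{d-4}-2$ otherwise. For $p=(a,b)$ in a large bidisk put
\begin{equation*}
f_p(z)=Az^2(z-1)^2q(z)+\alpha+(1+\beta-\alpha)(3z^2-2z^3),
\end{equation*}
where $\alpha=a/(Aq(0))$ and $\beta=b/(Aq(1))$. The points $0$ and $1$ are critical. For large $A$ all other critical points escape. As $A\to\infty$, the rescalings of $f_p$ near $0$ and $1$ converge to $P_a$ and $P_b$. We fix a large $A$. Then there is a parameter $p_0$ with $\lambda$-renormalizations at both $0$ and $1$, and the two multipliers are local coordinates near $p_0$.

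\begin{proof}[Proof of the Main Theorem (a)]
Put $\varphi(r)=\inf_{s\leq r}h(s)/s^2$, which tends to infinity. We construct parameters $p_j$ and measures $\mu_j$, and at each stage we label the points $0$, $1$ as $c$, $c'$, so that the following hold.
\begin{enumerate}
\item[(i)] The map $f_{p_j}$ has $\lambda$-renormalizations $g$ at $c$ and $g'$ at $c'$. Let $\rho(p)$ and $\rho'(p)$ be the continuations of their multipliers. There is an analytic disk $S\subset\{\rho'=\lambda\}$ through $p_j$ on which $\rho$ is not constant.
\item[(ii)] The probability measure $\mu_j$ has density at most $D_j$. For some $n$, it is supported on a compact set $E\subset f_{p_j}^{-n}(K(g))$ which contains no critical point of $f_{p_j}^n$.
\end{enumerate}
At $p_0$ we take the normalized area on $K(g)$. Suppose that stage $j$ has been reached.

\smallskip
\textit{Step 1: the next density.} Let $V$ be the range of $g$. The Julia set of $f_{p_j}$ meets $V\setminus K(g)$. Otherwise $K(g)$ would be open in it, and some iterate of $K(g)$ would cover this disconnected set. So there are a closed disk $T\subset V\setminus K(g)$ and $m\geq1$ such that $f_{p_j}^m(T)$ contains a neighborhood of $K(g')$. For $p\in S$ near $p_j$, the area of $T\cap f_p^{-m}(K(g'_p))$ is then bounded below.

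Take a grid of squares $Q$ of small side $\delta$. Near each square meeting $E$, the map $f_p^n$ is bi-Lipschitz, with a constant independent of $\delta$ and of $p$ near $p_j$. Julia sets vary lower semicontinuously and $K(g)=J(g)$. Hence $f_p^n(E)\subset N_r(K(g_p))$, where $r\to0$ as $p\to p_j$.

Apply Lemma \ref{lema:transfer} to the sets $f_p^n(E\cap Q)$ and pull back by $f_p^n$. We obtain $\Delta>0$, \textit{independent of $\delta$}, with this property: if $p\in S$ is close enough to $p_j$, depending on $\delta$, and $K(g_p)$ is disconnected, then
\begin{equation}\label{equ:grid}
\Big|3Q\cap\bigcup_{i\geq0}f_p^{-i}(K(g'_p))\Big|\geq\Delta\,|E\cap Q|\quad\text{for all }Q.
\end{equation}
Here $3Q$ is the concentric square of side $3\delta$. Put $D_{j+1}=18D_j/\Delta$. Only now choose $\delta$, so small that $d_j=5\delta$ satisfies $\varphi(d_j)\geq jD_{j+1}$ and $d_j\leq d_{j-1}/2$.

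\smallskip
\textit{Step 2: the next parameter.} The functions $p\mapsto f_p^i(c)$ do not form a normal family on $S$ at $p_j$. Otherwise the $g_p$-orbit of $c$, which converges to the fixed point where $|\rho|<1$, would do so throughout a neighborhood of $p_j$. It would then land on the fixed point where $|\rho|>1$, and hence identically. This is impossible where $0<|\rho|<1$.

The filled-in Julia set of $f_{p_j}$ has infinitely many periodic components. Those whose orbit contains no critical point are single repelling periodic points, and they persist as point components. Fix such a cycle of period at least three. By Montel's theorem there are parameters $p^*\in S\setminus\{p_j\}$, arbitrarily close to $p_j$, at which $c$ lands on this cycle non-persistently. We may assume that the curve $\{\rho'=\lambda\}$ is smooth at $p^*$ and coincides there with $S$.

At $p^*$ the component of $c$ is a strictly preperiodic point. Therefore the following open conditions hold near $p^*$:
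\begin{equation}\label{equ:open}
\begin{gathered}
K(g_p)\text{ is disconnected;}\\
\text{the basin of infinity separates }c\text{ from }f_p^i(c)\text{ for }1\leq i\leq j.
\end{gathered}
\end{equation}

At $p^*$ neither of $c$, $c'$ lies on the orbit of the other, since $c'$ belongs to the continuum $K(g'_{p^*})$. So this is a Misiurewicz bifurcation of degree two in the sense of McMullen. By \cite[Theorem 3.1]{McM00}, there are disks in $S$ tending to $p^*$ on which suitable iterates near $c$, after rescaling the variable and the parameter, converge to the family $z^2+\xi$ on arbitrarily large bounded sets. Hence we find $p_{j+1}\in S$, as close to $p^*$ as we like, with a $\lambda$-renormalization $g''$ at $c$ whose multiplier $\rho''$ is not constant on $S$.

Near $p_{j+1}$ the curve $\{\rho'=\lambda\}$ equals $S$. So $\rho'$ is not constant on any branch of $\{\rho''=\lambda\}$ through $p_{j+1}$. This is (i) for the pair $(g',g'')$, with the roles of $c$ and $c'$ exchanged.

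\smallskip
\textit{Step 3: the next measure.} For each $Q$, take a compact subset of the set in \eqref{equ:grid}, for $p=p_{j+1}$, with at least half of its area. We can arrange that all these subsets land in $K(g')$ at a common time and avoid the critical points of that iterate. Spread the mass $\mu_j(Q)$ uniformly over the subset chosen for $Q$. The resulting measure $\mu_{j+1}$ satisfies (ii), has density at most $D_{j+1}$, and is obtained by moving mass at most $d_j$.

\smallskip
We keep all later parameters in a closed neighborhood of $p_{j+1}$ on which \eqref{equ:open} holds, and we make these neighborhoods shrink to a point $p_\infty$. The points $0$ and $1$ each play the role of $c$ infinitely often. So no periodic component of the filled-in Julia set of $f_{p_\infty}$ is critical, and $J(f_{p_\infty})$ is a Cantor set equal to the filled-in Julia set \cite{QY09,KS09}. Filled-in Julia sets vary upper semicontinuously, so $\lim\mu_j$ is supported on $J(f_{p_\infty})$. Lemma \ref{lema:mass} completes the proof.
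\end{proof}

\section{Large cubic Julia sets}\label{sec-log}

Let $f_t(z)=Az^2(1-z)+t$, where $A$ is large and $|t|<3$. The critical point $2/3$ escapes. The preimage of the disk $\{|z|<3\}$ consists of a disk of degree two about the critical point $0$ and a disk of degree one about $1$. In this section, pieces are the pullbacks of $\{|z|<3\}$, and collars are the pullbacks of $\{2<|z|<4\}$.

A \textit{full family} consists of a Jordan disk $\Lambda$ of parameters, a piece $V\ni0$, and disjoint pieces $U_0,U_1,U_2\Subset V$, all moving holomorphically over $\Lambda$. We require that the first return map $g_t:U_0\to V$ is quadratic-like with critical point $0$, that iterates map $U_1$ and $U_2$ conformally onto $V$, and that $g_t(0)$ winds once around $V$ as $t$ runs over $\partial\Lambda$. Put $\Lambda^-=\{t:g_t(0)\in U_0\}$.

The family is \textit{$\varepsilon$-bounded} if $\Lambda^-$ has hyperbolic diameter at most $1/\varepsilon$ in $\Lambda$ and, for $t\in\Lambda^-$, the four pieces have inner radii at least $\varepsilon\diam V$ and collars of moduli at least $\varepsilon$ on each side of their boundaries.

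\begin{lema}\label{lema:stage}
For $\varepsilon>0$ and $k\geq1$ there are $\varepsilon'>0$ and $r_0>0$ with the following property. For every $\varepsilon$-bounded full family and every $r_*\in(0,r_0)$, there is an $\varepsilon'$-bounded full family with $\Lambda'\Subset\Lambda^-$, $V'\subset U_0$ and a longer return time, such that for all $t\in\Lambda'$:
\begin{enumerate}
\item $V'$ has inner radius at least $\varepsilon'\diam V$;
\item for each $r\in[r_*,r_0]$, the piece $V$ contains finitely many disjoint conformal pullbacks of $V$, of diameters at most $r\diam V$ and of total area at least $(\diam V)^2/\log_k(1/r)$.
\end{enumerate}
\end{lema}

The point is that $\varepsilon'$ and $r_0$ do not depend on $r_*$.

\begin{proof}
Normalize $\diam V=1$. Extend the motion of the four boundaries by the $\lambda$-lemma and use it to straighten the family; see \cite[Chapter IV]{DH85} and \cite{Lyu00}. This gives a homeomorphism $\chi$ from $\Lambda$ onto a neighborhood of $M$, and quasiconformal conjugacies between $g_t$ and $P_{\chi(t)}$. Their dilatation on $\Lambda^-$ is bounded in terms of $\varepsilon$. They carry $U_1$ to a disk $T_1$ which is fixed in the B\"ottcher coordinate.

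Take the sequence $(c_n)$ of Proposition \ref{prop:deep} for $k+1$. Within bounded hyperbolic distance of $c_n$ in $\C\setminus M$ there is a component $D$ of $\{c:P_c^i(0)\in T_1\}$, for some $i=i(n)$. It has bounded hyperbolic diameter. For $t\in\Lambda_1=\chi^{-1}(D)$, the map $g_t$ is therefore conjugate to $P_{c_n}$ with dilatation bounded independently of $n$.

Quasiconformal maps distort distances and areas by bounded powers. So there are $\eta,r_1>0$, independent of $n$, such that for $n$ large enough in terms of $r_*$ and all $t\in\Lambda_1$,
\begin{equation*}
\textup{dist}(0,K(g_t))\geq\eta,\qquad|N_r(K(g_t))|\geq\big(\log_k(1/r)\big)^{-1/2}\quad(r_*^2\leq r\leq r_1).
\end{equation*}
Apply Lemma \ref{lema:transfer} with a round disk $A=T\subset U_2$ of definite size. The $g_t$-orbit of $0$ ends in $U_1$, so all $g_t$-pullbacks of $U_2$ are conformal. By Koebe's theorem, those which meet $N_{Cr}(K(g_t))$ have diameter at most $C'r$. This gives (2) when $r_0$ is small.

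Let $V'\ni0$ be the pullback of $U_1$ by $g_t^i$. By Harnack's inequality for the Green function, $P_{\chi(t)}^i$ is bounded on a disk of definite size about $0$. This gives (1).

The resulting map $F:V'\to V$ has degree two, and $F(0)$ winds once around $V$ as $t$ runs over $\partial\Lambda_1$. Put $\Lambda'=\{t\in\Lambda_1:F(0)\in V'\}$ and $U_0'=F^{-1}(V')$. Let $U_1'$ and $U_2'$ be the two $F$-preimages of the pullback of $V'$ in $U_1$. By the argument principle this is a full family.

Its pieces have definite relative size by (1), and its collars have definite moduli because the degrees involved are bounded. The parameters for which $F(0)$ lies in the inner half of the collar of $V'$ form an annulus. It covers $\{2<|z|<3\}$ holomorphically, with the same degree as that half-collar. So it has definite modulus, which bounds the hyperbolic diameter of $\Lambda'^-$ in $\Lambda'$.
\end{proof}

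\begin{proof}[Proof of the Main Theorem (c)]
The construction of the new family in Lemma \ref{lema:stage} does not use $U_2$. Applying it once to $f_t$ gives a first full family $(\Lambda_1,V_1)$. We then apply the lemma repeatedly, with $k=s$ at stage $s$, to get families $(\Lambda_s,V_s)$.

The constants $\varepsilon_s$ and $r_0(s)$ do not depend on the choices of $r_*$, so they are known in advance. So is a constant $C_s$ which bounds both the distortion of conformal pullbacks of $V_s$ and the area ratio $|V_s|/|V_{s+1}|$. Choose integers $J_1<J_2<\cdots$ growing so fast that $J_s\geq C_s^4$ and $1/\exp_s(J_s)<r_0(s)$. At stage $s$ take $r_*=1/\exp_s(J_{s+1})$.

Let $t\in\bigcap_s\Lambda_s$. The first return times of $0$ to $V_s$ tend to infinity, so the component of $0$ in the filled-in Julia set is not periodic. Hence $J(f_t)$ is a Cantor set.

Start with the normalized area $\mu_{J_1}$ on $V_1$. For $J_s\leq j<J_{s+1}$, suppose that $\mu_j$ is carried by finitely many disjoint conformal pullbacks of $V_s$ and is uniform on each. Inside each of them, take the copy of the family given by Lemma \ref{lema:stage}(2) for $r=1/\exp_s(j)$. If $j+1=J_{s+1}$, replace each member of this family by the copy of $V_{s+1}$ that it contains. Spread the mass uniformly over the new pieces to get $\mu_{j+1}$.

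The densities satisfy $D_{j+1}\leq Cj^2D_j$. The pieces carrying $\mu_{j+1}$ have diameters at most $d_{j+1}=Cj/\exp_s(j)$. Thus $D_{j+1}\leq C^j(j!)^2$, whereas for fixed $k$ we have $\log_k(1/d_j)\geq\exp_2(j-1)$ once $j$ is large. The limit measure is supported on $J(f_t)$, and Lemma \ref{lema:mass} applies to $\varphi(r)=\log_k(1/r)$ for every $k$.
\end{proof}

\end{document}
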